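\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Note}[Proposition]{Note}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\lap{\mathcal{L}}
\def\BB{\mathcal{B}}
\def\HH{\mathcal{H}}
\def\eps{\varepsilon}

\title{Dyadic factorial expansions of arbitrary Borel sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Borel sum is given by a single dyadic factorial series. If the Borel transform is analytic and of exponential type inside a sector of opening $2\alpha\le\pi$, the series, summed scale by scale, converges near infinity in the full sector of opening $\pi+2\alpha$. Nothing is assumed about the singularities, the variable is not translated, and no power series is left over.

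Conversely, a dyadic series whose absolute sum is bounded in a sector wider than a half-plane is a Borel sum. We find the largest sector in which one series can always be made to converge in this stronger sense. Finitely many series reach any closed subsector of the full sector.

In these sectors the truncations are rational functions of degree at most $N$ with uniform error $O(e^{-\delta N/\log N})$. Apart from the value of $\delta$, no rational approximation does better in general.
\end{abstract}

\maketitle

\section{Introduction}
A factorial series is a sum $\sum_{m\ge1}c_m/(x)_m$, where $(x)_m=x(x+1)\cdots(x+m-1)$. It is tied to Borel summation by the formula
\begin{equation}\label{Em}
E_m(s,x):=\frac{s\,m!}{(sx)_{m+1}}=\int_0^\infty(1-e^{-p/s})^m e^{-xp}\,dp\qquad(s>0,\ \Re x>0).
\end{equation}
By the work of Watson, Nevanlinna and N\"orlund, a Borel sum has such an expansion in a half-plane once $x$ is rescaled; see \cite{No}, and \cite{DR} for remainder estimates. The error usually decays only like a power of the number of terms. Conformal maps of the Borel plane give other convergent representations \cite{BLS}.

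O.~Costin and R.~D.~Costin \cite{CC} had the idea of using all the scales $2^kx$ together; physical applications appear in \cite{CD}. We consider the series
\begin{equation}\label{series}
\sum_{k=0}^\infty f_k(x),\qquad f_k(x)=\sum_{m=0}^\infty d_{km}E_m(s_k,x),\qquad s_k=\lambda^k/\beta,
\end{equation}
with $\beta>0$ and $1<\lambda\le2$, and call $f_k$ the $k$th \emph{row}. For $\lambda=2$ this is a \emph{dyadic series}. For $\lambda=2^{1/J}$ it is a sum of $J$ dyadic series. All the poles lie on $(-\infty,0]$.

\subsection{Limitations of the known dyadic expansions}
The general theorem of \cite[\S8.1]{CC} concerns resurgent Borel transforms whose singularities are regular and equally spaced along finitely many rays. It splits the Borel sum into a convergent power series and a sum, usually infinite, of translated Laplace transforms of ``elements''. An element has one singularity and decays at infinity, and each receives its own dyadic series.

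The most complete treatment we know is that of Castillo, Costin and Costin \cite{CCC}. For an element with an integrable branch point and decay $O(|p|^{-a})$, $a>1$, they prove absolute convergence in a cut plane, with the bound $O(2^{-k})$ for the error after $k$ rows. Functions with several singularities are again reduced to elements.

This approach needs structural information about the singularities, and it represents a general function by a whole family of dyadic series. We remove both limitations, and we identify the functions that have dyadic expansions.

\subsection{Organization of the paper}
The exponential integral, treated in \S\ref{Ei}, shows the mechanism: polynomial corrections make successive rows begin later and later. We also prove there that the resulting rate of rational approximation is optimal. In \S\ref{stair} we show that, for rows which begin late, very crude bounds in the Borel plane imply convergence. Necessary conditions for absolute convergence are found in \S\ref{when}.

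The main result is Theorem~\ref{main} in \S\ref{general}. It gives every Borel sum an expansion
\[
f(x)=\sum_{k=0}^\infty\ \sum_{m=2^k}^\infty\frac{c_{km}}{(2^kx/\beta)_m},
\]
in which the error after $k$ rows is doubly exponentially small in $k$. The characterization of Borel sums is Corollary~\ref{char}. Two elementary lemmas are left to the Appendix.

\subsection{Notation}
Throughout, $0<\alpha\le\pi/2$ and $\pi/2<\gamma<\pi$. We write
\begin{gather*}
S_\alpha=\{p\ne0:|\arg p|<\alpha\},\qquad V(\gamma,x_0)=\{x:|\arg x|\le\gamma,\ |x|\ge x_0\},\\
\HH_\alpha=\{0\}\cup\{e^{-q}:q\in S_\alpha\},\qquad \Delta_R=\{u:|1-u|<R\}.
\end{gather*}
The class $\BB_\alpha$ consists of the functions $F$ that are analytic in $S_\alpha\cup\{|p|<\rho\}$ for some $\rho>0$ and satisfy $|F(p)|\le C_\theta e^{\nu_\theta|p|}$ in $S_\theta$ for each $\theta<\alpha$. No uniformity in $\theta$ is required. We say that $F$ has \emph{minimal type} if every $\nu_\theta>0$ can be taken arbitrarily small. A \emph{Borel sum} is the Laplace transform $f=\lap F$ of some $F\in\BB_\alpha$. Rotating the ray of integration continues $f$ to some $V(\gamma,x_0)$, for each $\gamma<\pi/2+\alpha$.

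Put
\begin{equation}\label{radii}
r(\theta)=\sup_{q\in S_\theta}|1-e^{-q}|,\qquad R_\alpha=\sqrt{1+e^{-\pi\cot\alpha}}.
\end{equation}
By Lemma~\ref{rlemma}, $r$ increases continuously and strictly from $1$ to $2$ on $(0,\pi/2]$, and there is a unique $\alpha_*\in(0,\alpha)$ with $r(\alpha_*)=R_\alpha$. For $\alpha=\pi/2$ we have $R_\alpha=\sqrt2$ and $\alpha_*\approx73^\circ$.

A \emph{staircase} is a sequence of integers $0=n_0<n_1<\cdots$ such that
\begin{equation}\label{staircase}
n_k=O(\lambda^k),\qquad n_1+\dots+n_{k+1}\le Cn_k\quad(k\ge1).
\end{equation}
It is \emph{thin} if $n_k=o(\lambda^k)$. Examples are $2^k-1$ when $\lambda=2$, and $\lceil a^k\rceil+k-1$ for $1<a\le\lambda$. We call \eqref{series} a \emph{staircase series} if $d_{km}=0$ for $m<n_k$. The second condition in \eqref{staircase} forces the sums $n_1+\dots+n_k$, and hence $n_k$, to grow geometrically. So the terms of a staircase series with $m<M$ add up to a rational function of degree $O(M\log M)$.

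Given a staircase, a sequence $(g_k)$ of functions analytic in an open set is \emph{tame} there if on each compact subset $|g_k|\le A^{n_{k+1}}$, with $A$ independent of $k$. By \eqref{staircase} this is equivalent to a bound $CA^{n_k}$. The constants $A,C\ge1$ may change from line to line.

\section{A staircase expansion of the exponential integral}\label{Ei}
Let
\begin{equation}\label{E1}
f(x)=e^xE_1(x)=\int_0^\infty\frac{e^{-xp}}{1+p}\,dp=\int_0^\infty\frac{e^{-t}}{x+t}\,dt,
\end{equation}
where $E_1(x)$ is the usual exponential integral. Take $s_k=2^{k-1}$, $\eps_k=1/s_k$ and the thin staircase $n_k=\lceil(3/2)^k\rceil+k-1$. The function $\chi(z)=z^{-1}-(1-e^{-z})^{-1}$ is analytic for $|\Im z|<2\pi$. For $p\ge0$ and $u=e^{-p/s_k}$,
\begin{equation}\label{Eisplit}
\frac1{1+p}=\frac{\eps_k}{1-e^{-\eps_k}u}+\eps_k\chi(\eps_k-\log u).
\end{equation}
Let $T_k(u)$ be the Taylor polynomial at $u=1$, of degree $<n_{k+1}$, of the last term. Let $\Phi_k(u)$ be the right side of \eqref{Eisplit} with that term replaced by $T_k(u)$. Define $g_0=\Phi_0$ and, for $k\ge1$,
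\begin{equation}\label{Eig}
g_k(u)=\Phi_k(u)-\Phi_{k-1}(u^2)=-\frac{\eps_k}{1+e^{-\eps_k}u}+T_k(u)-T_{k-1}(u^2).
\end{equation}
Finally, define $d_{km}$ by $g_k(u)=\sum_m d_{km}(1-u)^m$.

\begin{Proposition}\label{PEi}
(i) With these coefficients \eqref{series} is a staircase series with sum $f$. For every $\gamma<\pi$ and $x_0>0$ there are $B$, $C$ and $\kappa<1$ such that, in $V(\gamma,x_0)$,
\begin{equation}\label{abs}
\sum_{k\ge0}\sum_{m\ge M}|d_{km}E_m(s_k,x)|\le\frac C{|x|}\min\Big\{\kappa^M,\ \frac{B^MM!}{|x|^M}\Big\}\qquad(M\ge0).
\end{equation}

(ii) Fix $a>0$. As $N\to\infty$, uniformly over rational functions $\mathcal R$ of degree at most $N$,
\[
\sup_{\Re x\ge a}|f(x)-\mathcal R(x)|\ge\exp\Big(-(\pi^2+o(1))\frac N{\log N}\Big).
\]
\end{Proposition}

\begin{Note}\label{rate}
Whenever a staircase series satisfies \eqref{abs}, its truncation to $m<M$ is both geometrically accurate and asymptotic to $f$ to order $M$. Choosing $M$ comparable to $N/\log N$, we get a rational function of degree at most $N$ with uniform error $O(e^{-\delta N/\log N})$, for some $\delta>0$. By (ii), in general only $\delta$ can be improved.

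Without the polynomials $T_k$, \eqref{Eig} is the decomposition of \cite[\S4]{CC}, up to scaling. In that case every row contributes to the leading term $1/x$.
\end{Note}

\begin{proof}[Proof of Proposition~\ref{PEi}]
(i) The last term in \eqref{Eisplit} is bounded on $|1-u|\le1/2$ uniformly in $k$, so its $m$th Taylor coefficient is $O(2^m)$. Hence $(T_k)$ is tame in $\CC$, and for $p>0$
\[
\sum_{j\le k}g_j(e^{-p/s_j})=\Phi_k(e^{-p/s_k})\longrightarrow\frac1{1+p}.
\]
Both $\Phi_k(e^{-q})$ and $\Phi_{k-1}(e^{-2q})$ equal $(1+s_kq)^{-1}+O(q^{n_k})$, so $d_{km}=0$ for $m<n_k$. The only pole of $g_0$ is $e^2$, and $|1+e^{-\eps_k}u|$ is bounded below on compact subsets of $\Delta_2$, uniformly in $k$. Thus $(g_k)$ is tame in $\Delta_2$, and Lemma~\ref{transfer}(i) below applies with $\alpha=\pi/2$ and $R=2$.

(ii) We combine the duality argument behind the easy half of the Adamjan--Arov--Krein theorem \cite{AAK} with an inequality of Newman \cite{Ne}; see \cite{Go} for related rates of approximation.

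Suppose that the supremum $\eps$ is finite, and use the variable $y=x-a$. Then $\mathcal R$ is bounded at infinity and has at most $N$ poles $y=-z_j$, counted with multiplicity, where $\Re z_j>0$. Set
\[
\Pi(t)=\prod_j\frac{t-z_j}{t+\bar z_j},\qquad \omega(y)=\frac{\Pi(-y)\,\overline{\Pi(-\bar y)}}{(1-y)^2}.
\]
Both $\omega$ and $\mathcal R\omega$ are analytic and $O(y^{-2})$ in $\Re y\le0$, and $|\omega(y)|=(1+|y|^2)^{-1}$ on $i\RR$. The last formula in \eqref{E1} and the residue theorem give
\[
\int_a^\infty\frac{e^{a-t}|\Pi(t)|^2}{(1+t)^2}\,dt=\Big|\frac1{2\pi i}\int_{i\RR}(f-\mathcal R)\,\omega\,dy\Big|\le\frac\eps2 .
\]
For $L>a$, Newman's inequality reads
\[
\int_a^L\log\Big|\frac{t-z}{t+\bar z}\Big|\frac{dt}t\ge\int_0^\infty\log\Big|\frac{t-|z|}{t+|z|}\Big|\frac{dt}t=-\frac{\pi^2}2 .
\]
Put $\Lambda=\log(L/a)$. Jensen's inequality for the probability measure $dt/(\Lambda t)$ on $[a,L]$ now yields
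\[
\eps/2\ge a\Lambda(1+L)^{-2}\exp(-L-\pi^2N/\Lambda).
\]
It remains to take $L=N/\log^2N$.
\end{proof}

\section{Staircase decompositions}\label{stair}
\begin{Lemma}\label{transfer}
Let $F\in\BB_\alpha$, $f=\lap F$, $R>1$ and $\gamma<\pi/2+\alpha$, and let $(n_k)$ be a staircase. Suppose that $(g_k)$ is tame in $\Delta_R$ and that
\begin{equation}\label{decomp}
g_k(u)=\sum_{m\ge n_k}d_{km}(1-u)^m,\qquad F(p)=\sum_{k\ge0}g_k(e^{-p/s_k})\quad(p>0).
\end{equation}
Then each row of the staircase series \eqref{series} converges geometrically, locally uniformly in $\CC\setminus(-\infty,0]$. Moreover:

(i) If $r(\gamma-\pi/2)<R$, then in some $V(\gamma,x_0)$ the series has sum $f$ and satisfies \eqref{abs}.

(ii) If $(g_k)$ extends to a tame sequence in $\Delta_R\cup\HH_\alpha$, then in some $V(\gamma,x_0)$
\begin{equation}\label{rows}
\Big|f(x)-\sum_{j<k}f_j(x)\Big|\le\frac C{|x|}\Big(\frac{x_0}{2|x|}\Big)^{n_k}\qquad(k\ge0).
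\end{equation}

If the staircase is thin, both statements hold for every $x_0>0$.
\end{Lemma}

\begin{proof}
For $R'<R$, Cauchy's inequalities give $|d_{km}|\le CA^{n_k}R'^{-m}$. Since $E_{m+1}/E_m\to1$ locally uniformly, the rows converge as stated. By \eqref{Em}, $f_k$ is the Laplace transform of $g_k(e^{-p/s_k})$ for $\Re x>0$.

Fix $\theta\in(\gamma-\pi/2,\alpha)$ and put $\sigma=\cos(\gamma-\theta)>0$. For $|\arg x|\le\gamma$ we integrate along the ray $\arg p=-(\theta/\gamma)\arg x$. It lies in $\overline{S_\theta}$, and $\Re(xp)\ge\sigma|xp|$ on it. Hence
\begin{equation}\label{moment}
\int|p/s_k|^j\,|e^{-xp}|\,|dp|\le\frac1{\sigma|x|}\,\frac{j!}{(\sigma s_k|x|)^j}.
\end{equation}
Given $A$, choose $x_0$ so that $An_k\le\sigma s_kx_0/2$ for all large $k$. For a thin staircase any $x_0>0$ will do. Then, for all $k$,
\begin{equation}\label{small}
\frac{A^{n_k}n_k!}{(\sigma s_k|x|)^{n_k}}\le C\Big(\frac{x_0}{2|x|}\Big)^{n_k}.
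\end{equation}
We shall also use the inequality $|1-e^{-q}|\le|q|$, valid for $\Re q\ge0$.

(i) Choose $\theta$ and $R'$ with $r(\theta)<R'<R$, and let $\kappa=r(\theta)/R'$. On the ray, $|1-e^{-p/s_k}|^m\le r(\theta)^m|p/s_k|^j$ for $0\le j\le m$. By \eqref{moment},
\[
|d_{km}E_m(s_k,x)|\le\frac{C\kappa^m}{|x|}\,\frac{A^{n_k}j!}{(\sigma s_k|x|)^j}\qquad(0\le j\le m).
\]
Taking $j=n_k$ and using \eqref{small}, we get the first bound in \eqref{abs}. The same choice shows that the rows with $n_k\ge M$ contribute at most $C|x|^{-1}(x_0/|x|)^M$. In the rows with $n_k<M$ take $j=M$, and use $A^{n_k}\le A^M$ and $\sum_ks_k^{-M}\le C\beta^M$. This gives the second bound.

These estimates also justify termwise integration of \eqref{decomp} for large $x>0$. By analytic continuation the sum is $f$ throughout $V(\gamma,x_0)$.

(ii) The set $\overline{\HH_\theta}$ is compact and lies in $\HH_\alpha\cup\{1\}$. On it $|g_k(u)|\le C(A|1-u|)^{n_k}$: this follows from the Schwarz lemma if $|1-u|\le1$, and from tameness otherwise. Thus $|g_k(e^{-p/s_k})|\le C(A|p|/s_k)^{n_k}$ in $\overline{S_\theta}$. Rotate the ray in the Laplace integral for $f_k$ and apply \eqref{moment} and \eqref{small}:
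\[
|f_k(x)|\le\frac C{|x|}\Big(\frac{x_0}{2|x|}\Big)^{n_k}.
\]
The sum of the rows is identified with $f$ as in (i). Since $n_k$ is strictly increasing, \eqref{rows} follows.
\end{proof}

\section{When does a dyadic series converge absolutely beyond a half-plane?}\label{when}
In this section the coefficients $d_{km}$ are arbitrary. We say that \eqref{series} is \emph{absolutely bounded} on a set if $\sum_{k,m}|d_{km}E_m(s_k,x)|$ is bounded there. Estimate \eqref{abs} with $M=0$ implies this property.

\begin{Proposition}\label{converse}
Let $0<\theta<\pi/2$. Suppose that \eqref{series} is absolutely bounded on the half-line $\arg x=\pi/2+\theta$, $|x|\ge x_0>0$. Then the functions $g_k(u)=\sum_md_{km}(1-u)^m$ are analytic in $\Delta_{r(\theta)}$, and the following hold.

(i) For $R<r(\theta)$ and $n\ge0$, the series $\sum_{k\ge n}g_k(e^{-p/s_k})$ converges uniformly on bounded subsets of
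\[
\{p:|1-e^{-p/s_k}|\le R\text{ for all }k\ge n\}.
\]

(ii) The function $F(p)=\sum_{k\ge0}g_k(e^{-p/s_k})$ belongs to $\BB_\theta$, and \eqref{series} has sum $\lap F(x)$ for large $x>0$.
\end{Proposition}

\begin{proof}
Lemma~\ref{rlemma}(iii) provides $\eta$ with $\arg\eta=\pi/2+\theta$ and $|m!/(m\eta)_{m+1}|^{1/m}\to r(\theta)$. Let $\Lambda=x_0/|\eta|$.

If $m\ge\Lambda s_k$, the point $x=m\eta/s_k$ lies on the half-line. Looking at the single term $(k,m)$ at this point, we find for each $R'<r(\theta)$
\begin{equation}\label{high}
|d_{km}|\le C_{R'}\,s_k^{-1}R'^{-m}\qquad(m\ge\Lambda s_k).
\end{equation}

Now let $m<\Lambda s_k$. Let $x_1$ be the endpoint of the half-line and $B=x_0+\Lambda$. Then
\[
|E_m(s_k,x_1)|=m!\,s_k^{-m}\prod_{j=0}^m|x_1+j/s_k|^{-1}\ge m!\,s_k^{-m}B^{-m-1}.
\]
Therefore, for all $w\in\CC$,
\begin{equation}\label{low}
|d_{km}w^m|\le|d_{km}E_m(s_k,x_1)|\,Be^{Bs_k|w|}\qquad(m<\Lambda s_k).
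\end{equation}
For $w=1-e^{-p/s_k}$ we have $s_k|w|\le|p|e^{\beta|p|}$. So \eqref{high} and \eqref{low} give a summable majorant, which proves (i).

For $n=0$ and suitable $R$, the set in (i) contains a disk about $0$ and any given $S_{\theta'}$ with $\theta'<\theta$. In that sector $s_k|w|\le|p|$, so $\sum_{k,m}|d_{km}||1-e^{-p/s_k}|^m\le Ce^{B|p|}$. This shows that $F\in\BB_\theta$ and allows termwise integration.
\end{proof}

So only Borel sums can have such expansions. When $\lambda=2$ there is a second obstruction, which comes from periodicity.

\begin{Proposition}\label{sharp}
Let $F(p)=\sum_{j\ge1}(p-je^{i\alpha})^{-2}$, a function of minimal type in $\BB_\alpha$, and let $\alpha_*<\theta<\pi/2$. Whatever $\beta>0$ is, no dyadic series with sum $\lap F(x)$ for large $x>0$ is absolutely bounded on a half-line $\arg x=\pi/2+\theta$, $|x|\ge x_0$.
\end{Proposition}

\begin{proof}
Suppose that there is such a series. By Proposition~\ref{converse} and the injectivity of $\lap$, we have $F(p)=\sum_kg_k(e^{-p/s_k})$ in a sector about $\RR^+$. Fix $R\in(R_\alpha,r(\theta))$, and put $\delta=R-R_\alpha<1$ and $c=\cot\alpha$.

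Consider the two half-lines $q=t\pm i\pi$, $t\ge\pi c$. On them $|1-e^{-q/2}|^2=1+e^{-t}\le R_\alpha^2$, and $|1-e^{-q/2^j}|\le1$ for $j\ge2$. For $j\ge1$ and $\Re q\ge-1$, the derivative of $e^{-q/2^j}$ has modulus at most $1$. Let $P$ be the open $\delta$-neighborhood of the upper half-line. It follows that $|1-e^{-q/2^j}|\le R$ on $P$ and on $P-2\pi i$, for all $j\ge1$. By Proposition~\ref{converse}(i),
\[
D_n(p)=\sum_{k>n}\Big[g_k(e^{-p/s_k})-g_k(e^{-(p-2\pi is_n)/s_k})\Big]
\]
is analytic in $s_nP$.

For $k\le n$ the function $g_k(e^{-p/s_k})$ has period $2\pi is_n$. Hence $D_n(p)=F(p)-F(p-2\pi is_n)$ when $\Re p$ is large, and by continuation in all of $s_nP$. Since $F$ has no poles in the lower half-plane, it can have none in $s_nP$. But $s_nP$ contains a disk of radius $\delta s_n$ centered on the ray $\arg p=\alpha$. This disk contains a pole as soon as $\delta s_n>1$, a contradiction.
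\end{proof}

\section{Dyadic series of general Borel sums}\label{general}
We now show that every Borel sum has an expansion, and that the angle $\alpha_*$ of Proposition~\ref{sharp} is the exact threshold.

\subsection{The expansion theorem}
\begin{Theorem}\label{main}
Let $F\in\BB_\alpha$ be analytic for $|p|<\rho$, let $f=\lap F$, and let $\beta\ge4/(\rho\sin\alpha)$.

(i) The function $f$ has a dyadic staircase expansion \eqref{series} with $n_k=2^k-1$. For every $R<R_\alpha$ there is $A$ such that $|d_{km}|\le A^{n_{k+1}}R^{-m}$. For every $\gamma<\pi/2+\alpha$ the rows satisfy \eqref{rows} in some $V(\gamma,x_0)$.

(ii) For every $\gamma<\pi/2+\alpha_*$ the same series satisfies \eqref{abs} in some $V(\gamma,x_0)$. In the class $\BB_\alpha$, no choice of dyadic series allows a larger angle in place of $\alpha_*$.

(iii) For every $\gamma<\pi/2+\alpha$ there is an integer $J=J(\alpha,\gamma)$ with the following property. For all large $\beta$, the function $f$ has a staircase expansion with $\lambda=2^{1/J}$ that satisfies \eqref{abs} in some $V(\gamma,x_0)$.

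(iv) If $F$ has minimal type, the expansions in (i)--(iii) can instead be built on thin staircases. The estimates then hold for every $x_0>0$.
\end{Theorem}

The proof occupies \S\ref{splitting}--\S\ref{proofiii}.

\begin{Corollary}\label{char}
A function defined for large $x>0$ is a Borel sum if and only if it is the sum of a dyadic series that is absolutely bounded on some $V(\gamma,x_0)$ with $\gamma>\pi/2$.

It belongs to $\lap\BB_\alpha$ if and only if, for each $\gamma<\pi/2+\alpha$, it is a finite sum of dyadic series that are absolutely bounded on some $V(\gamma,x_0)$.
\end{Corollary}

\begin{proof}
Combine parts (ii) and (iii) of the theorem with Proposition~\ref{converse}, the injectivity of $\lap$, and the identity $\BB_\alpha=\bigcap_{\theta<\alpha}\BB_\theta$.
\end{proof}

\begin{Note}
Let $F$ be analytic at $0$ and resurgent in the sense of \cite[\S8]{CC}. After a rotation it lies in $\BB_\alpha$, where $2\alpha$ is the angle between two adjacent singular rays, or $\pi$ if that angle is larger. In the first case the sector in (i) contains both Stokes rays and ends at the antistokes rays beyond them. The theorem applies equally when $F$ has essential singularities, accumulating singularities or natural boundaries.

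For example, let $G$ be analytic near $(0,0)\in\CC\times\CC^d$, with $G(0,0)=0$ and $\partial_yG(0,0)$ invertible. The formal solution $\sum_{j\ge1}y_jx^{-j}$ of $y'=G(1/x,y)$ is Borel summable along every ray that contains no eigenvalue of $-\partial_yG(0,0)$ \cite{Br,RS}. Its sums are therefore covered, with no nonresonance condition. For the first Painlev\'e equation in Boutroux form the eigenvalues are $\pm1$, and one series covers a sector of opening $2\pi$. A numerical dyadic procedure for that equation is outlined in \cite{CD}.
\end{Note}

\begin{Note}
The proof bypasses elements and decomposes $F$ directly into periodic functions. For an element, \cite{CCC} still gives something that (ii) does not: one series, with simpler coefficients, that converges absolutely on compact subsets of a cut plane. We have not optimized the radius $x_0$ in (i)--(iii).
\end{Note}

\subsection{Separation of singularities}\label{splitting}
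We split a function analytic in $S_\alpha$ into a periodic part and a part analytic in a strip. The method is the classical separation of singularities by a Cauchy integral with Mittag-Leffler convergence factors (cf.\ \cite{Ar}). We need to track how the bounds depend on the order of vanishing at the origin.

Let $c=\cot\alpha$, fix $\tau\in(\pi/2,\pi]$, and put $\Sigma=\{|\Im q|<\tau\}$. With principal arguments, define for $0\le t\le\tau$
\[
Z_t=\{u\ne0:\ t\le|\arg u|\le\tau,\ |u|\ge e^{-c|\arg u|}\},\qquad W_t=\CC\setminus Z_t .
\]
Then $\HH_\alpha\subset W_0$, with equality if $\tau=\pi$. For $q\in\Sigma$ we have $e^{-q}\in W_0$ exactly when $q\in S_\alpha$. Also
\begin{equation}\label{Wt}
W_t=W_0\cup\{e^{-q}:|\Im q|<t\}.
\end{equation}
The domain $U=W_\tau$ is the plane with one or two radial slits. Let $\zeta$ map it conformally onto the unit disk, with $\zeta(1)=0$.

Let $\mathcal C\subset S_\alpha\cap\Sigma$ be the following open arc from $\tau(c+i)$ to $\tau(c-i)$: the vertical segment if $c>0$, and the right half-circle if $c=0$. It divides $\Sigma$ into a left part $\Sigma_-\ni0$ and a right part $\Sigma_+\subset S_\alpha$. The arc $\Gamma=e^{-\mathcal C}$ divides $U$ into $D_-=e^{-\Sigma_-}$ and an open set $D_+\subset W_0$, which contains $0$ and lies to the left of $\Gamma$. On $\Gamma$ the function $\zeta$ does not vanish, and $|\zeta|\to1$ at both ends.

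Fix a continuous function $\ell:\mathcal C\to[1,\infty)$. For an integer $n\ge1$ and $H$ analytic in $S_\alpha$, put $\|H\|_n=\sup_{\mathcal C}|H|e^{-n\ell}$ and
\begin{equation}\label{I}
I(u)=\frac1{2\pi i}\int_\Gamma H(-\log v)\Big(\frac{\zeta(u)}{\zeta(v)}\Big)^{n\mu(v)}\frac{dv}{v-u},\qquad
\mu(v)=\Big\lceil\frac{\ell(-\log v)}{1-|\zeta(v)|}\Big\rceil .
\end{equation}

\begin{Lemma}\label{cauchy}
Suppose that $\|H\|_n<\infty$. Then $I$ is analytic in $U\setminus\Gamma$ and vanishes to order at least $n$ at $u=1$. Its restrictions $I_\pm$ to $D_\pm$ continue analytically across $\Gamma$, and there $I_+(u)-I_-(u)=H(-\log u)$.

For each compact $K\subset U$ there are a constant $A$ and a compact $K'\subset S_\alpha$, both independent of $n$ and $H$, such that
\begin{equation}\label{Ibound}
|I|\le A^n\Big(\|H\|_n+\max_{K'}|H|\Big)\quad\text{on }K\setminus\Gamma .
\end{equation}
The set $K'$ can be placed in any given neighborhood of $\mathcal C$. The maximum over $K'$ can be omitted if $K\cap\Gamma=\emptyset$.
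\end{Lemma}

\begin{proof}
Choose $\vartheta<1$ with $|\zeta|<\vartheta^2$ on $K$, and a compact subarc $\Gamma'$ such that $|\zeta|\ge\vartheta$ on $\Gamma\setminus\Gamma'$. Let $|\zeta(u)|<\vartheta^2$.

For $v\in\Gamma\setminus\Gamma'$, the distance $|v-u|$ is bounded below, and with $\ell=\ell(-\log v)$,
\[
|\zeta(u)/\zeta(v)|^{n\mu(v)}\le\vartheta^{n\ell/(1-\vartheta)}\le e^{-n\ell}.
\]
Since $\Gamma$ has finite length, this part of the integral converges uniformly, is analytic in $u$, and is at most $C\|H\|_n$. The integrand vanishes to order at least $n$ at $u=1$ for every $v\in\Gamma$, so $I$ does too.

On $\Gamma'$ the functions $\ell$, $\mu$ and $1/|\zeta|$ are bounded. In particular $|H(-\log v)|\le A^n\|H\|_n$ there. The kernel in \eqref{I} differs from $1/(v-u)$ by
\[
\frac{\zeta(u)-\zeta(v)}{(v-u)\zeta(v)}\sum_{0\le j<n\mu(v)}\Big(\frac{\zeta(u)}{\zeta(v)}\Big)^j,
\]
which is analytic in $u$ and at most $A^n$.

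What remains is the ordinary Cauchy integral of $H(-\log v)$ over $\Gamma'$. At a fixed positive distance from $\Gamma'$ it is at most $A^n\|H\|_n$. Every point of $K\cap\Gamma$ is interior to $\Gamma'$. For $u$ near such a point, replace the piece of $\Gamma'$ inside a small disk about the point by the boundary arc of that disk on the side opposite to $u$. This gives the two continuations, and Cauchy's formula gives their difference. Finitely many such disks suffice, and their closures supply $K'$.
\end{proof}

Define
\begin{equation}\label{PhiQ}
\Phi(u)=\begin{cases}I(u),&u\in D_+,\\ I(u)+H(-\log u),&u\in W_0\cap D_-,\end{cases}
\qquad
Q(q)=\begin{cases}-I(e^{-q}),&q\in\Sigma_-,\\ H(q)-\Phi(e^{-q}),&q\in S_\alpha.\end{cases}
\end{equation}
By the jump relation, $\Phi$ extends analytically to $W_0$. The two formulas for $Q$ agree on their overlap, so $Q$ is analytic in $S_\alpha\cup\Sigma$. We have obtained the splitting
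\begin{equation}\label{split}
H(q)=\Phi(e^{-q})+Q(q)\quad(q\in S_\alpha),\qquad Q(q)=O(q^n)\quad(q\to0).
\end{equation}

\begin{Lemma}\label{tame}
Let $(n_k)$ be a staircase. Split a sequence $(H_k)$ as in \eqref{split}, with $n=n_{k+1}$, and suppose that $\|H_k\|_{n_{k+1}}\le A^{n_{k+1}}$.

(i) If $(H_k)$ is tame in an open set containing $\mathcal C\cup\Sigma_+$, then $(Q_k)$ is tame in $\Sigma$.

(ii) If $(H_k)$ is tame in $S_\alpha$, then also $(\Phi_k)$ is tame in $W_0$.
\end{Lemma}

\begin{proof}
In both cases \eqref{Ibound} gives $|I_k|\le A^{n_{k+1}}$ on $K\setminus\Gamma$, for each compact $K\subset U$. On a compact subset of $\Sigma$, formula \eqref{PhiQ} involves $H_k$ only on a compact subset of $\mathcal C\cup\Sigma_+$. On a compact subset of $W_0$ it involves $H_k$ only on a compact subset of $S_\alpha$. The bounds extend to $\mathcal C$ and $\Gamma$ by continuity.
\end{proof}

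The next lemma explains why the rows converge geometrically. The singularities near $u=1$ cancel between consecutive scales. From now on $F_k(q)=F(s_kq)$.

\begin{Lemma}\label{glue}
Let $\tau/\lambda\ge\pi/2$ and $\beta\rho\sin\alpha\ge4$. Suppose that $(g_k)$ is tame in $W_0$, and that the $Q_k$ are analytic in $S_\alpha\cup\Sigma$, tame in $\Sigma$, and $O(q^{n_{k+1}})$ at $0$. Suppose also that in $S_\alpha$
\begin{equation}\label{telescope}
g_0(e^{-q})=F_0(q)-Q_0(q),\qquad g_k(e^{-q})=Q_{k-1}(\lambda q)-Q_k(q)\quad(k\ge1).
\end{equation}
Then $(g_k)$ extends to a tame sequence in $W_0\cup\Delta_R$ and satisfies \eqref{decomp}, where
\begin{equation}\label{R}
R=\min_{\tau/\lambda\le t\le\tau}|1-e^{-t(c+i)}|.
\end{equation}
\end{Lemma}

\begin{proof}
For $k\ge1$ the right sides of \eqref{telescope} are tame in the strip $|\Im q|<\tau/\lambda$ and are $O(q^{n_k})$ at $0$. By \eqref{Wt}, these $g_k$ extend to a tame sequence in $W_{\tau/\lambda}$, and $g_k$ vanishes to order at least $n_k$ at $1$. The set $Z_{\tau/\lambda}$ lies in $\Re u\le0$, where $|1-u|$ increases along rays from $0$. Its distance from $1$ is therefore $R$, and $\Delta_R\subset W_{\tau/\lambda}$.

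Now let $k=0$. Since $R\le2$, a point of $\Delta_R\setminus W_0$ has the form $e^{-q}$ with $|\Im q|<\tau/\lambda$ and $-\log3<\Re q\le c|\Im q|$. Then $|q|<4/\sin\alpha\le\beta\rho$. As $F_0$ is analytic for $|q|<\beta\rho$, formula \eqref{telescope} extends $g_0$ to $\Delta_R$.

Finally, for $p>0$ the relations \eqref{telescope} telescope to
\[
F(p)-\sum_{j\le k}g_j(e^{-p/s_j})=Q_k(p/s_k).
\]
By the Schwarz lemma $|Q_k(q)|\le(A|q|)^{n_{k+1}}$ for $|q|\le1$, so the right side tends to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(i) and (ii)}
Take $\lambda=2$, $\tau=\pi$ and $n_k=2^k-1$. The exponential bounds on $F$ show that $(F_k)$ is tame in $S_\alpha$. This is the only use we make of the particular staircase. The function $\sup_kn_{k+1}^{-1}\log^+|F_k|$ is then locally bounded on $\mathcal C$. Let $\ell\ge1$ be a continuous majorant of it, so that $\|F_k\|_{n_{k+1}}\le1$.

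Split $F_k(q)=\Phi_k(e^{-q})+Q_k(q)$ as in \eqref{split}, with $n=n_{k+1}$. By Lemma~\ref{tame}, $(Q_k)$ is tame in $\Sigma$ and $(\Phi_k)$ is tame in $W_0=\HH_\alpha$. We use the telescoping under $u\mapsto u^2$ on which the dyadic identity of \cite{CC} rests:
\[
g_0=\Phi_0,\qquad g_k(u)=\Phi_k(u)-\Phi_{k-1}(u^2)\quad(k\ge1).
\]
Squaring maps $\HH_\alpha$ into itself, so $(g_k)$ is tame there. The identity $F_{k-1}(2q)=F_k(q)$ gives \eqref{telescope}.

Lemma~\ref{glue} now applies, and $R=R_\alpha$ by Lemma~\ref{rlemma}(ii). Cauchy's inequalities give the bound on $d_{km}$, and Lemma~\ref{transfer}(ii) gives the rest of (i). If $\gamma<\pi/2+\alpha_*$, then $r(\gamma-\pi/2)<R_\alpha$, and Lemma~\ref{transfer}(i) gives \eqref{abs}. The optimality of $\alpha_*$ is Proposition~\ref{sharp}. \qed

\subsection{Proof of Theorem~\ref{main}(iii) and (iv)}\label{proofiii}
Decreasing $\alpha$ slightly if necessary, assume that $\gamma-\pi/2<\alpha<\pi/2$, so that $c>0$. By Lemma~\ref{rlemma}(i) there is $\tau\in(\pi/2,\pi)$ with
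\[
|1-e^{-\tau(c+i)}|=r(\alpha)>r(\gamma-\pi/2).
\]
Choose $\lambda=2^{1/J}$ so close to $1$ that $\tau/\lambda\ge\pi/2$ and the number $R$ in \eqref{R} exceeds $r(\gamma-\pi/2)$. Let $\beta\rho\sin\alpha\ge4$ and $n_k=\lceil\lambda^k\rceil+k-1$. Then $(F_k)$ is tame in $S_\alpha$, and we choose $\ell$ as before.

The periods at consecutive scales are no longer multiples of each other, so we proceed recursively. Put $H_0=F_0$. Given $H_k$, split it as $H_k(q)=g_k(e^{-q})+Q_k(q)$ with $n=n_{k+1}$, and put $H_{k+1}(q)=Q_k(\lambda q)$. Then \eqref{telescope} holds, and
\begin{equation}\label{Hk}
H_k(q)=F_k(q)-\sum_{j<k}g_j\big(e^{-\lambda^{k-j}q}\big)\qquad(q\in S_\alpha).
\end{equation}

Let $b=e^{-c\tau}<1$. The disk $|u|<b$ lies in $D_+$, where $g_j$ is given by the integral \eqref{I}. Put
\[
a_k=1+\sum_{j<k}\max_{|u|\le b^\lambda}|g_j(u)|.
\]
Since $\Re q=c\tau$ on $\mathcal C$, formula \eqref{Hk} gives $\|H_k\|_{n_{k+1}}\le a_k$. In particular each step of the recursion is defined. The disk $|u|\le b^\lambda$ does not meet $\Gamma$, so Lemma~\ref{cauchy} gives $a_{k+1}\le(1+A^{n_{k+1}})a_k$, with $A$ independent of $k$. By \eqref{staircase},
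\[
\|H_k\|_{n_{k+1}}\le a_k\le(2A)^{n_1+\dots+n_k}\le A_1^{n_{k+1}}.
\]

Another application of Lemma~\ref{cauchy}, on compact sets that miss $\Gamma$, shows that $(g_k)$ is tame in $|u|<b$. By \eqref{Hk}, $(H_k)$ is tame in
\[
\Omega=S_\alpha\cap\{\Re q>c\tau/\lambda\},
\]
which contains $\mathcal C\cup\Sigma_+$. By Lemma~\ref{tame}(i), $(Q_k)$ is tame in $\Sigma$. Hence the $H_k$ with $k\ge1$ are tame in $\lambda^{-1}\Sigma$. Since $S_\alpha\subset\Omega\cup\lambda^{-1}\Sigma$, the sequence $(H_k)$ is tame in $S_\alpha$. By Lemma~\ref{tame}(ii), $(g_k)$ is tame in $W_0$. Lemmas~\ref{glue} and \ref{transfer}(i) now prove (iii).

If $F$ has minimal type, Lemma~\ref{thin} provides a thin staircase for which $(F_k)$ is tame in $S_\alpha$. Both constructions apply to it unchanged, and (iv) follows from the last statement of Lemma~\ref{transfer}. \qed

\section{Appendix}
\subsection{The function $r$}
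For $0<\theta\le\pi/2$ let $h_\theta(t)=|1-e^{-t(\cot\theta+i)}|$.

\begin{Lemma}\label{rlemma}
(i) We have $r(\theta)=\max_{[0,\pi]}h_\theta$. The function $r$ is continuous and strictly increasing, with $r(0+)=1$ and $r(\pi/2)=2$. For $\theta<\pi/2$ the maximum is attained at some $t_*\in(\pi/2,\pi)$.

(ii) We have $\min_{[\pi/2,\pi]}h_\theta=R_\theta<r(\theta)$.

(iii) For $\theta<\pi/2$ there is $\eta\ne0$ with $\arg\eta=\pi/2+\theta$ and $|m!/(m\eta)_{m+1}|^{1/m}\to r(\theta)$ as $m\to\infty$.
\end{Lemma}

\begin{proof}
Write $c=\cot\theta$ and $h=h_\theta$, so that $h^2=1-2e^{-ct}\cos t+e^{-2ct}$.

(i) The domain $\HH_\theta$ is bounded by the arcs $e^{-t(c\pm i)}$, $0\le t\le\pi$. The maximum principle gives the formula for $r$, and with it continuity and the value $r(\pi/2)=2$. It also gives strict monotonicity, because $\overline{\HH_{\theta'}}\setminus\{1\}\subset\HH_\theta$ for $\theta'<\theta$. We have $h\le1$ on $[0,\pi/3]$ and $h\le1+e^{-c\pi/3}$ beyond, while $h(\pi)>1$. Hence $r(0+)=1$.

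The derivative of $h^2$ is $2e^{-ct}(c\cos t+\sin t-ce^{-ct})$. The bracket is concave on $[0,\pi/2]$, zero at $0$ and positive at $\pi/2$, so it is positive on $(0,\pi/2]$. If $c>0$ it is negative at $\pi$. This locates $t_*$.

(ii) For $t=\pi/2+\delta$ with $0\le\delta\le\pi/2$,
\[
e^{\pi c}\big(h(t)^2-1\big)=e^{-2c\delta}+2e^{c(\pi/2-\delta)}\sin\delta .
\]
If $\delta\ge\pi/6$, the last term is at least $1$. Otherwise it is at least $2(c\pi/3)(3\delta/\pi)=2c\delta\ge1-e^{-2c\delta}$. So the right side is at least $1$, with equality at $\delta=0$. Also $r(\theta)\ge h(\pi)=R_\theta^2>R_\theta$.

(iii) Let $q=t_*(c-i)$ and $\eta=1/(e^q-1)$. The condition $h'(t_*)=0$ says that $\Re(q\eta)=0$. Since $\arg q=-\theta$ and $\Im\eta>0$, we get $\arg\eta=\pi/2+\theta$. By Stirling's formula and the convergence of Riemann sums,
\[
\frac1m\log\Big|\frac{(m\eta)_{m+1}}{m!}\Big|\longrightarrow1+\int_0^1\log|\eta+t|\,dt
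=\log|1+\eta|+\Re\big[\eta\big(\log(1+\eta)-\log\eta\big)\big].
\]
The difference of the principal logarithms has imaginary part in $(-\pi,0)$, and its exponential is $e^q$. It therefore equals $q$, and the last term vanishes. Finally $|1+\eta|^{-1}=|1-e^{-q}|=r(\theta)$.
\end{proof}

\subsection{Thin staircases}
\begin{Lemma}\label{thin}
If $F\in\BB_\alpha$ has minimal type, there is a thin staircase for which the functions $F_k(q)=F(s_kq)$ are tame in $S_\alpha$.
\end{Lemma}

\begin{proof}
Let $K_1,K_2,\dots$ be a compact exhaustion of $S_\alpha$. For each $j$, the positive numbers $\eps_{jk}=\lambda^{-k}\log(2+\max_{K_j}|F_k|)$ tend to $0$ as $k\to\infty$. So do
\[
\eps_k=\sum_{j\ge1}2^{-j}\frac{\eps_{jk}}{\sup_i\eps_{ji}}\qquad\text{and}\qquad\delta_k=\sup_i\eps_i\lambda^{-|k-i|/2},
\]
and $\eps_{jk}\le C_j\delta_k$. The numbers $t_k=\delta_k\lambda^k$ satisfy $\lambda^{1/2}\le t_{k+1}/t_k\le\lambda^{3/2}$. Put $n_0=0$ and $n_k=k+\lceil t_k\rceil$ for $k\ge1$. This sequence is strictly increasing and, for $k\ge1$, comparable to $t_k$. It is therefore a thin staircase, and $\log|F_k|\le C_jn_{k+1}$ on $K_j$.
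\end{proof}

\end{document}
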